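\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Invariant rings of classical groups over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a presentation for the ring of invariants of every finite orthogonal group on its natural module, for all types and over all finite fields, and show that it is a complete intersection. The proof applies equally to the unitary and symplectic groups. The invariants of $SO$, $\Omega$ and $SU$ are also complete intersections, as are those of the Sylow subgroups of all these groups in the defining characteristic. Campbell, Shank and Wehlau conjectured that the invariants of a classical group are generated by two elements over the Steenrod algebra. We prove this for all the full isometry groups, and show that $SO_n(q)$ needs three when $q$ is odd and $n\ge3$.
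\end{abstract}

\maketitle
\tableofcontents

\section{Plan of the calculation}

Let $V$ be a vector space of dimension $n$ over the field $\F=\F_q$ of characteristic $p$. Let $S$ be the symmetric algebra on $V^*$ and $K$ its field of fractions. A graded algebra is a \emph{complete intersection} if it has a homogeneous presentation in which the number of generators exceeds the number of relations by the Krull dimension.

For a classical group $G$ it is not hard to guess generators of $S^G$. The difficulty lies in the relations. We shall determine only their lowest terms, and this will be enough to verify the hypotheses of the following variant of \cite[Proposition 1.1]{KRS}.

\begin{proposition}\label{criterion}
Let $G\le GL(V)$. Let $T=\F[Z_1,\dots,Z_{n+c}]/(r_1,\dots,r_c)$, where the $Z_i$ and $r_j$ are homogeneous of positive degree, and let $T\to S^G$ be a map of graded algebras. Suppose that
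\begin{enumerate}
\item either $c=0$, or there is a homogeneous regular sequence $r_1,\dots,r_c,\alpha,\beta$ such that $T[\alpha^{-1}]$ and $T[\beta^{-1}]$ are regular rings;
\item $S$ is integral over the image of $T$;
\item $\prod\deg Z_i\big/\prod\deg r_j=|G|$.
\end{enumerate}
Then $T\to S^G$ is an isomorphism.
\end{proposition}

\begin{proof}
By (1), $T$ is Cohen--Macaulay of dimension $n$ and regular in codimension one. So it is normal, and being connected graded it is a domain. By (2) its image has dimension $n$, so the map is injective. Comparison of Hilbert series at $t=1$ shows that the rank of $S$ over $T$ is the number in (3). Hence $T$ and its integral extension $S^G$ have the same field of fractions, and they are equal.
\end{proof}

Here is what we mean by lowest terms. In a polynomial ring whose variables have assigned positive degrees, the \emph{order} of a monomial is the sum of its exponents. For $f\ne0$, let $\ord f$ be the least order of a term of $f$, and let the \emph{initial form} $\ini f$ be the sum of the terms of that order. The word homogeneous refers to degree unless we say otherwise.

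\begin{lemma}\label{initial}
Let $f_1,\dots,f_s$ be homogeneous polynomials of positive degree in $s$ variables. If their initial forms have no common zero over $\overline\F$ except the origin, then $f_1,\dots,f_s$ is a regular sequence.
\end{lemma}

\begin{proof}
If $\mathfrak m$ is the ideal of the variables, then $\mathfrak m^c\subseteq(f_1,\dots,f_s)+\mathfrak m^{c+1}$ for large $c$. By the graded Nakayama lemma the $f_i$ form a system of parameters.
\end{proof}

\section{Introduction}

Kropholler, Mohseni Rajaei and Segal \cite{KRS} found the invariants of the orthogonal groups over $\F_2$ and proved that they are complete intersections. Our first aim is to remove the restriction on the field. Campbell, Shank and Wehlau have done so for two families: plus type with $q$ odd \cite{CSW1}, and odd dimension with $q$ even \cite{CSW2}. This left open minus type and odd dimension for odd $q$, and both types in even dimension for even $q>2$. We treat all orthogonal groups, and recover along the way the symplectic case, due to Carlisle and Kropholler \cite[\S8.3]{Benson}, and the unitary case, due to Chu and Jow \cite{CJ}.

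Our second aim is to pass from the full isometry groups to the other classical groups and to Sylow and Borel subgroups. The results are stated in \S\ref{results}, after two sections of notation, and are compared with earlier work in \S\ref{connection}.

\section{Forms over $\F_q$}

The facts in this section are standard; see \cite{Taylor}. We suppose that $V$ carries one of the following structures, to each of which we attach a power $\kappa$ of $p$.
\begin{itemize}
\item[(O)] A non-singular quadratic form $Q$, with polarization $B$. Here $\kappa=1$.
\item[(U)] A non-degenerate hermitian form $B$, linear in the first variable. Here $q$ is a square and $\kappa=\sqrt q$.
\item[(Sp)] A non-degenerate alternating form $B$. Here $\kappa=q$.
\end{itemize}
We call $V$ \emph{defective} in case (O) with $q$ even and $n$ odd. Then $B$ has a one-dimensional radical; in all other cases $B$ is non-degenerate. Put $\nu=2$ if $V$ is defective and $\nu=1$ otherwise. From now on $G$ is the isometry group, $R=S^G$, and $m$ is the Witt index.

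A \emph{point} is a one-dimensional subspace. A non-zero vector $e$, or the point $\langle e\rangle$, is \emph{singular} if $Q(e)=0$ in case (O), and if $B(e,e)=0$ in the other cases. We write $\ell_e=B(-,e)\in V^*$. By Witt's theorem $G$ is transitive on singular vectors, and the stabilizer of a totally singular subspace $W$ induces $GL(W)$ on it. The usual formulae for the number $N(V)$ of singular points and for the order of $G$ can be written as
\begin{align}
N(V)&=\frac{(q^m-1)(\kappa q^{n-m-1}+1)}{q-1}=\sum_{j=0}^{m-1}q^j+\kappa\sum_{i=1}^m q^{n-1-i},\label{points}\\
|G|&=\frac1\nu\,(\kappa q^{n-m-1})^m\prod_{i=1}^m(q^i-1)\prod_{i=0}^{n-m-1}(\kappa q^i+1).\label{order}
\end{align}

If $e$ is singular then $V=\langle\tilde e,e\rangle\perp V'$, with $\tilde e$ singular and $B(\tilde e,e)=1$. The space $V'$ has dimension $n-2$ and index $m-1$, and its isometry class is independent of the choices. A prime marks an object attached to $V'$, as in $S'$, $K'$, $G'$, $R'$. Writing a vector as $x\tilde e+ye+v'$, we have $S=S'[x,y]$ and $x=\ell_e$. There are $\kappa q^{n-2}$ singular points outside $e^\perp$.

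The normal subgroup $\Omega$ of $G$ is defined as follows. In case (U) it is $SU(V)$. In case (O) with $q$ odd it is the common kernel of the determinant and the spinor norm. In case (O) with $q$ and $n$ even it is the kernel of the homomorphism $g\mapsto\operatorname{rank}(g-1)\bmod2$. Otherwise $\Omega=G$.

\section{Steenrod operations and Chern classes}

Choose a basis of $V$. Let $\bB$ be the matrix of $B$, let $\bx$ be the column of coordinate functions, and let $\bx^{(j)}$ be the column of their $j$th powers. The Moore determinant $L=\det(\bx,\bx^{(q)},\dots,\bx^{(q^{n-1})})$ is a product of linear forms, one from each point of $V^*$.

\begin{definition}
For $i\ge0$ put $\xi_i=\bx^T\bB\,\bx^{(\kappa q^i)}$, except that $\xi_0=Q$ in case {\rm(O)}. Thus $\xi_i\in R$ has degree $\kappa q^i+1$. We write $X_i$ for an indeterminate of the same degree, and $f(\xi)$ for the result of substituting $\xi_i$ for each $X_i$ in $f$.
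\end{definition}

With the sign $-$ in case (Sp) and $+$ otherwise,
\begin{equation}\label{split}
\xi_i=xy^{\kappa q^i}\pm x^{\kappa q^i}y+\xi_i',
\end{equation}
where the middle term is omitted if $\kappa q^i=1$.

Let $F$ be the $q$th power map on the coordinates of vectors over an extension field of $\F$. Extend $B$ to such vectors by its formula in coordinates, which is $v^T\bB w^{(\kappa)}$ in case (U). For $j>i$, with the $\xi$'s evaluated at $v$, we have
\begin{equation}\label{gram}
\begin{array}{lll}
\text{(O)}&B(F^iv,F^jv)=\xi_{j-i}^{q^i},&Q(F^iv)=\xi_0^{q^i};\\[2pt]
\text{(U)}&B(F^iv,F^jv)=\xi_{j-i}^{q^i},&B(F^iv,F^iv)=\xi_0^{q^i},\quad B(F^jv,F^iv)=\xi_{j-i-1}^{\kappa q^i};\\[2pt]
\text{(Sp)}&B(F^iv,F^jv)=\xi_{j-i-1}^{q^i}.
\end{array}
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every common zero of $\xi_0,\dots,\xi_{n-1}$ over $\overline\F$ lies in $W\otimes\overline\F$ for some maximal totally singular subspace $W$ of $V$.
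\item If $V$ is not defective then $\xi_0,\dots,\xi_{n-1}$ is a separating transcendence basis of $K$. If it is defective then the differentials of $\xi_0,\dots,\xi_{n-2}$ are linearly independent over $K$.
\item If $V$ is not defective and $m=0$ then $R=\F[\xi_0,\dots,\xi_{n-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The span of $v,Fv,\dots,F^{n-1}v$ is $F$-stable, hence defined over $\F$. If $v$ is a common zero then the form vanishes on this span by \eqref{gram}.

(2) The gradient of $\xi_i$ is $\bB\bx^{(\kappa q^i)}$ for every $i\ge0$. So the Jacobian determinant is $L^\kappa\det\bB$. In the defective case, differentiate $\xi_0,\dots,\xi_{n-2}$ along a complement to the radical of $B$; this gives a non-zero multiple of a Moore determinant of size $n-1$.

(3) Apply Proposition \ref{criterion} with $c=0$, using (1) and \eqref{order}.
\end{proof}

The total Steenrod operation $\PP=\sum_j t^j\PP^j:S\to S[t]$ is the algebra map with $\PP(\ell)=\ell+t\ell^q$ for $\ell\in V^*$. It commutes with $GL(V)$ and with restriction to subspaces. Direct expansion gives
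\begin{equation}\label{steenrod}
\PP(\xi_i)=\xi_i+t\,\theta_i(\xi)+t^{\kappa q^i}\xi_{i+1}+t^{\kappa q^i+1}\xi_i^q .
\end{equation}
Here $\theta_i=X_{i-1}^q$ for $i\ge1$, except that $\theta_1=2X_0^q$ in case (O); and $\theta_0=X_0^\kappa$ in case (U), while $\theta_0=0$ otherwise. In particular no $\theta_i$ has a term of order less than $2$.

The remaining generators are Chern classes of a $G$-stable subset $\cA$ of $V^*$. If $V$ is not defective, put $\cA=\{\ell_e: e\text{ singular}\}$. If $V$ is defective, let $e_0$ be the vector in the radical of $B$ with $Q(e_0)=1$, and let $\overline V=V/\langle e_0\rangle$, a space of type (Sp). The map $\ell\mapsto Q+\ell^2$ is a bijection from $\{\ell\in V^*:\ell(e_0)=1\}$ to the set of quadratic forms on $\overline V$ with polarization $B$. Let $\cA$ consist of those $\ell$ which give forms of minus type, that is, of index $m-1$. In this case $|\cA|=[Sp_{2m}(q):O^-_{2m}(q)]=q^m(q^m-1)/2$.

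\begin{definition}
Put $C=\prod_{\ell\in\cA}(1-\ell)$ and $h=\kappa q^{n-m-1}/\nu$. For $0\le i\le m$ let $d_i\in R$ be the homogeneous component of $C$ of degree
$$h(q^m-q^{m-i})=\kappa(q^{n-1}-q^{n-1-i})/\nu .$$
Thus $d_0=1$. We write $D_1,\dots,D_m$ for indeterminates of these degrees, and put $D_0=1$.
\end{definition}

If $V$ is not defective then
\begin{equation}\label{chern}
C=\prod_{\langle e\rangle\text{ singular}}(1-\ell_e^{q-1}).
\end{equation}

Let $W$ be a maximal totally singular subspace. Its Dickson invariants $c_i$, of degree $q^m-q^{m-i}$, are given by $\prod_{\ell\in W^*}(1-\ell)=1+c_1+\dots+c_m$. They form a system of parameters for $S(W^*)$, and up to sign they are ratios of maximal minors of the $m\times(m+1)$ Moore matrix \cite{Wilkerson}.

\begin{lemma}\label{restrict}
Let $m\ge1$. Each non-zero element of $W^*$ is the restriction of exactly $h$ elements of $\cA$, and $d_i|_W=c_i^h$. The ring $S$ is integral over $\F[\xi_0,\dots,\xi_{n-1},d_1,\dots,d_m]$.
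\end{lemma}

\begin{proof}
By Witt's theorem the number in question is the same for all non-zero elements of $W^*$. If $V$ is not defective, the singular vectors of $W^\perp$ are the $q^m-1$ non-zero vectors of $W$, and \eqref{points} gives the value $h$. If $V$ is defective, no $\ell\in\cA$ vanishes on $W$, since $Q+\ell^2$ has index $m-1$, and the value is $q^m/2=h$. So $C|_W=(1+c_1+\dots+c_m)^h$, and $h$ is a power of $p$. The last assertion follows from Lemma \ref{basic}(1).
\end{proof}

\section{Statement of results for the classical groups}\label{results}

If $m=0$ then $R$ is a polynomial ring, by Lemma \ref{basic}(3) or, in the defective case, because $G=1$.

\begin{theorem}\label{main}
Let $V$ be of type {\rm(O)}, {\rm(U)} or {\rm(Sp)} over any finite field, with $m\ge1$. Then the map
$$\F[X_0,\dots,X_{n-2},D_1,\dots,D_m]\to S^G,\qquad X_i\mapsto\xi_i,\quad D_i\mapsto d_i,$$
is surjective. Its kernel is generated by a regular sequence
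\begin{equation}\label{relations}
r_j=\sum_{i=0}^m a_{ji}D_i\qquad(1\le j\le m-1),
\end{equation}
where $r_j$ is homogeneous of degree $(\kappa q^{n-1}+q^j)/\nu$, and
$$a_{ji}\in\F[X_0,\dots,X_{n-2}],\qquad \ini a_{ji}=X_{n-1-i-j}^{\,q^j/\nu}.$$
In particular $S^G$ is a complete intersection.
\end{theorem}

The terms of higher order in the $a_{ji}$ are produced by a finite division process, described in \S\ref{nondefective}. We do not give a closed formula for them.

\begin{corollary}
For $m\ge1$ the Hilbert series of $S^G$ is
$$\frac{\prod_{j=1}^{m-1}\bigl(1-t^{(\kappa q^{n-1}+q^j)/\nu}\bigr)}
{\prod_{i=0}^{n-2}\bigl(1-t^{\kappa q^i+1}\bigr)\prod_{i=1}^{m}\bigl(1-t^{\kappa(q^{n-1}-q^{n-1-i})/\nu}\bigr)} .$$
The generating set is minimal unless $V$ is defective, $q=2$ and $m\ge2$, when it becomes minimal on omitting $\xi_{n-2}$.
\end{corollary}

\begin{proof}
The relations form a regular sequence, and $r_j$ has a term of order one only if $q^j=\nu$.
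\end{proof}

\begin{corollary}
The isometry group of an arbitrary quadratic form on a finite vector space, singular or not, has a complete intersection as its ring of invariants.
\end{corollary}

\begin{proof}
This is the usual gluing argument; compare \cite{glue}. Write the space as $V\perp V_1$, with $V$ non-singular and $Q|_{V_1}=0$. The group is $\operatorname{Hom}(V,V_1)\rtimes(G\times GL(V_1))$. Let $z_1,\dots,z_s$ be coordinates on $V_1$. By Proposition \ref{criterion} the invariants of $\operatorname{Hom}(V,V_1)$ form a polynomial ring over $S$ in the elements $\prod_{\ell\in V^*}(z_i-\ell)$. These are fixed by $G$ and transform like the $z_i$ under $GL(V_1)$. By Dickson's theorem the full ring of invariants is a polynomial ring over $R$.
\end{proof}

\begin{theorem}\label{omega}
Let $n\ge2$ and $\Omega\le H\le G$. Then $S^H$ is a complete intersection. When $\Omega\ne G$, the ring $S^\Omega$ is free over $R$, as follows.
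\begin{enumerate}
\item In case {\rm(U)} a basis is $1,w,\dots,w^\kappa$. Here $w=\prod\ell_a$, the product over the non-singular points $\langle a\rangle$, and $w^{\kappa+1}\in R$.
\item In case {\rm(O)} with $q$ odd a basis is $1,w_1,w_2,w_1w_2$. Here $w_1$ and $w_2$ are the products $\prod\ell_a$ over the points for which $Q(a)$ is a non-zero square and a non-square respectively, and $w_1^2,w_2^2\in R$.
\item In case {\rm(O)} with $q$ and $n$ even a basis is $1,z$, with $z$ given by \eqref{zdef}. Here $z^2+wz\in R$, where $w=\prod_{Q(a)=1}\ell_a\in R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sylow}
Let $n\ge2$.
\begin{enumerate}
\item Let $P$ be a Sylow $p$-subgroup of a group between $\Omega$ and $G$. Then $S^P$ is a complete intersection, generated by $\xi_0,\dots,\xi_{n-3}$ and $n$ products of linear forms.
\item Let $\cB$ be the stabilizer in $G$ of a maximal flag of totally singular subspaces. Then $S^{\cB}$ is a complete intersection, unless $V$ is defective and $q\ge4$, in which case it is not Gorenstein.
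\end{enumerate}
\end{theorem}

A linear group has Cohen--Macaulay invariants whenever a Sylow $p$-subgroup does \cite{CHP}. So all parabolic subgroups of these classical groups have Cohen--Macaulay invariants. By part (2), ``Cohen--Macaulay'' cannot in general be improved to ``Gorenstein''.

\begin{theorem}\label{two}
For $m\ge1$, the ring $S^G$ is generated by $\xi_0$ and $d_1$ as an algebra over the Steenrod algebra; for $m=0$ one element suffices. In case {\rm(O)} with $q$ odd and $n\ge3$, the least number of generators of $S^{SO(V)}$ as an algebra over the Steenrod algebra is three.
\end{theorem}

\section{Connection with work of Campbell, Shank and Wehlau, and others}\label{connection}

The form of the presentation in Theorem \ref{main} is the one found in \cite{KRS,CSW1,CSW2} for the families treated there. Orthogonal groups of small dimension were also known; see \cite{Chu1} and the references in \cite{CSW1}. An unpublished report of Chu \cite{Chu2} announces the complete intersection property for $O_n^+$ with $q$ odd.

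We borrow several ideas. From \cite{KRS} we take the use of two minors to prove normality, the factorization of a discriminant according to the two types of form, and the set $\cA$ and the extraction of square roots in the defective case. From \cite{CSW1} we take the definition of the $d_i$ by singular vectors, the filtration by order, the matrix $\bM$ of \S\ref{dets} with the action of $\PP$ on its minors, and the group $E$ and map $\psi$ of \S\ref{hook}.

In \cite{CSW1} the relations are constructed by induction on $m$, and the proof for $G$ relies on a computation for its Sylow subgroup. The new step here is to show directly that the minors of $\bM$ generate a prime ideal which contains the initial form of every relation among $\xi'_0,\dots,\xi'_{n-1}$. The relations \eqref{relations} are then lifts of Laplace expansions, whatever the type and the characteristic. The Sylow subgroups come afterwards, through Theorem \ref{hookthm}.

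Theorem \ref{sylow}(1) was known for plus type with $q$ odd \cite{CSW1} and for some groups of dimension at most four \cite{FF2}. The general problem is raised by Ferreira and Fleischmann \cite{FF1}, who found the invariant fields. Parts (1) and (2) of Theorem \ref{omega} follow from Theorem \ref{main} by Stanley's argument on relative invariants \cite{Stanley}. Part (3) supplies an invariant of the kind discussed in \cite[\S7]{KRS}.

The conjecture on two generators is stated in \cite{CSW2} for any finite classical group. Theorem \ref{two} proves it for the orthogonal, unitary and symplectic groups, and shows that the special orthogonal groups must be excluded.

\section{A prime ideal generated by determinants}\label{dets}

In \S\S\ref{dets}--\ref{nondefective} we assume that $V$ is not defective and that $m\ge1$. Put $A=\F[X_0,\dots,X_{n-1}]$, and consider the $m\times(m+1)$ matrix
$$\bM=\bigl(X_{n-1-i-j}^{q^j}\bigr)=
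\begin{pmatrix}
X_{n-1}&X_{n-2}&\cdots&X_{n-m-1}\\
X_{n-2}^q&X_{n-3}^q&\cdots&X_{n-m-2}^q\\
\vdots&\vdots&&\vdots\\
X_{n-m}^{q^{m-1}}&X_{n-m-1}^{q^{m-1}}&\cdots&X_{n-2m}^{q^{m-1}}
\end{pmatrix},$$
with rows $0\le j\le m-1$ and columns $0\le i\le m$. Let $\Delta_i$ be the minor obtained by deleting column $i$, and let $J=(\Delta_0,\dots,\Delta_m)$. Every term of every $\Delta_i$ has order $o=1+q+\dots+q^{m-1}$. By \eqref{points}, $\Delta_i$ is homogeneous of degree $N(V)+\deg d_i$.

The variables below an anti-diagonal have smaller subscripts than the one on it. This gives the following rule, which is unaffected if the exponents $q^j$ are replaced by other positive integers.
\begin{itemize}
\item[$(*)$] A minor on consecutive rows and columns, whose anti-diagonal consists of powers of $X_l$, is congruent up to sign to a power of $X_l$ modulo $X_0,\dots,X_{l-1}$.
\end{itemize}

\begin{lemma}\label{prime}
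The ideal $J$ is prime of height two.
\end{lemma}

\begin{proof}
This is clear for $m=1$. For $m\ge2$ let $\mu$ be the minor on rows $1,\dots,m-1$ and columns $2,\dots,m$. By $(*)$ the $n-m+1$ elements $X_0,\dots,X_{n-m-3},\mu,\Delta_0,\Delta_m$ generate an ideal with radical $(X_0,\dots,X_{n-m})$. So $\Delta_0,\Delta_m,\mu$ is a regular sequence. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}, $A/J$ is Cohen--Macaulay of codimension two. Its associated primes therefore have height two, and none contains $\mu$. Thus $A/J$ embeds in $(A/J)[\mu^{-1}]$.

Once $\mu$ is inverted, row and column operations show that $J$ is generated by $\Delta_0$ and $\Delta_1$. Now $\mu\in\F[X_0,\dots,X_{n-4}]$, and
$$\Delta_0\in\mu X_{n-2}+\F[X_0,\dots,X_{n-3}],\qquad \Delta_1\in\mu X_{n-1}+\F[X_0,\dots,X_{n-2}].$$
Hence $(A/J)[\mu^{-1}]\cong\F[X_0,\dots,X_{n-3}][\mu^{-1}]$, which is a domain.
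\end{proof}

Let $I$ be the kernel of the map $A\to S'$, $X_i\mapsto\xi_i'$. By \eqref{split}, $f\in I$ if and only if $x$ divides $f(\xi)$.

\begin{proposition}\label{degenerate}
If $0\ne f\in I$ then $\ini f\in J$.
\end{proposition}

\begin{proof}
Write $V'$ as the orthogonal sum of $m-1$ hyperbolic planes, with coordinates $x_l,y_l$, and an anisotropic space of dimension $s=n-2m$. Let $\zeta_i$ denote the invariant $\xi_i$ of the anisotropic space. By Lemma \ref{basic}, $\zeta_0,\dots,\zeta_{s-1}$ are algebraically independent and each later $\zeta_i$ is a polynomial in them. By degree, this polynomial has no terms of order less than two.

So all the $\xi_i'$ lie in the polynomial ring on the $n-2$ elements $x_l$, $y_l$, $\zeta_0,\dots,\zeta_{s-1}$. Give the $y_l$ weight $0$ and the other variables weight $1$. By \eqref{split}, $\xi_i'=\lambda_i+(\text{terms of weight}\ge2)$, where
$$\lambda_i=\sum_{l=1}^{m-1}x_ly_l^{\kappa q^i}+\begin{cases}\zeta_i&(i<s),\\0&(i\ge s).\end{cases}$$
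The component of weight $\ord f$ in $f(\xi')=0$ is $(\ini f)(\lambda)$. So $\ini f$ lies in the kernel $J_1$ of $X_i\mapsto\lambda_i$, and it suffices to show that $J_1=J$.

Only $X_s,\dots,X_{n-1}$ occur in $\bM$, so
$$\bM(\lambda)=\bigl(x_l^{q^j}\bigr)_{j,l}\,\bigl(y_l^{\kappa q^{n-1-i}}\bigr)_{l,i}.$$
This has rank at most $m-1$, whence $J\subseteq J_1$.

Suppose $m\ge2$ and delete the last row and column of $\bM(\lambda)$. The first factor becomes an invertible Moore matrix. The Dickson invariants of the elements $y_l^{\kappa q^{n-m}}$ are therefore, up to sign, ratios of maximal minors of what remains. Thus the $y_l$ are algebraic over $\F(\lambda_0,\dots,\lambda_{n-1})$. So are the $x_l$, since the formulae for $\lambda_s,\dots,\lambda_{s+m-2}$ are linear equations for them with an invertible Moore matrix. For any $m\ge1$ it follows that $\zeta_0,\dots,\zeta_{s-1}$ are algebraic over this field too, and that the field has transcendence degree $n-2$. Hence $J_1$ is a prime of height two, and $J_1=J$ by Lemma \ref{prime}.
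\end{proof}

\section{How to understand the product of the singular forms}

By Lemma \ref{basic}(2) for $V'$, the ideal $I\cap\F[X_0,\dots,X_{n-2}]$ is a prime of height one. Let $\varphi$ be a generator; it is homogeneous and irreducible. Put $u=\varphi(\xi)\in R$. Then $u\ne0$, by Lemma \ref{basic}(2) for $V$.

\begin{proposition}\label{product}
Up to a scalar, $u=\prod\ell_e$, the product over the singular points $\langle e\rangle$. In particular $\deg\varphi=N(V)$.
\end{proposition}

\begin{proof}
The invariant $u$ is divisible by $x$, hence by $\ell_e$ for every singular $e$. So $\deg\varphi\ge N(V)$.

\emph{Cases {\rm(U)} and {\rm(Sp)}.} Consider the matrix $(B(F^iv,F^jv))_{0\le i,j\le n-1}$ at the generic vector $v=\bx$. Its determinant is a non-zero scalar times a power of $L$. By \eqref{gram} the entries in its first $n-1$ columns are polynomials in $\xi_0,\dots,\xi_{n-2}$. The corresponding matrix for $V'$ has rank at most $n-2$, so each maximal minor of these columns is divisible by $u$. Expanding along the last column, we see that $u$ divides a power of $L$. Thus $u$ is a product of linear forms.

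If $a$ is non-singular then $a^\perp$ is non-degenerate of dimension $n-1$. So $\xi_0,\dots,\xi_{n-2}$ are algebraically independent on it, and $\ell_a$ does not divide $u$. Finally, since $\kappa\ge2$, \eqref{split} gives
$$u\equiv x\sum_i\frac{\partial\varphi}{\partial X_i}(\xi')\,y^{\kappa q^i}\pmod{x^2}.$$
Some partial derivative of $\varphi$ is non-zero, because $\varphi$ is not a $p$th power, and that derivative is not a multiple of $\varphi$. So $x^2$ does not divide $u$. By transitivity each singular form occurs exactly once.

\emph{Case {\rm(O)}.} If $n=2$ then $\varphi=X_0$ and $u=xy$. Let $n\ge3$. There is a second isometry class $V''$ of non-singular quadratic spaces of dimension $n-2$. Let $V^\sharp$ be its sum with a hyperbolic plane, and let $\varphi^\sharp$ be the corresponding polynomial.

We claim that $\varphi$ and $\varphi^\sharp$ are not proportional. If they were, the function fields of $V'$ and $V''$ could be embedded in a common field so that the generic vectors $v'$ and $v''$ have the same values of $\xi_0,\dots,\xi_{n-2}$. The vectors $F^iv'$ with $0\le i\le n-3$ form a basis, as do the $F^iv''$. By \eqref{gram} the linear map $g$ taking the first basis to the second is an isometry. Also $gF^{n-2}v'$ and $F^{n-2}v''$ have the same inner products with the second basis, so they are equal. Hence $gF=Fg$, and $g$ is defined over $\F$. This contradicts the choice of $V''$.

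Let $\delta\in\F[X_0,\dots,X_{n-2}]$ be the polynomial which, through \eqref{gram}, expresses the discriminant of the quadratic form
$$(t_0,\dots,t_{n-2})\mapsto Q\Bigl(\sum t_iF^iv\Bigr).$$
For odd $q$ this means the determinant of the polarization. For even $q$ the number $n-1$ is odd, and we mean the half-discriminant: the generic determinant is divided by $2$ over $\mathbb Z$ before reduction. In both cases the discriminant vanishes precisely for singular forms.

The polynomial $\delta$ is homogeneous of degree $2(1+q+\dots+q^{n-2})$. It is non-zero, as we see by taking $v$ generic in a non-singular space of dimension $n-1$. It vanishes on $V'$ and on $V''$, so $\varphi\varphi^\sharp$ divides $\delta$. Therefore
$$N(V)+N(V^\sharp)\le\deg\varphi+\deg\varphi^\sharp\le2(1+q+\dots+q^{n-2}).$$
The two ends are equal by \eqref{points}. So $\deg\varphi=N(V)$, as required.
\end{proof}

By Proposition \ref{degenerate}, $\ini\varphi$ is an element of $J$ of degree $N(V)$. Since $\deg\Delta_0=N(V)$ and the other $\Delta_i$ have larger degree, we may scale $\varphi$ so that
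$$\ini\varphi=\Delta_0 .$$

\begin{corollary}\label{ui}
For $0\le i\le m$ there is a homogeneous $u_i\in I$ with $u_i(\xi)=ud_i$ and $\ini u_i=(-1)^i\Delta_i$.
\end{corollary}

\begin{proof}
Put $k_i=\deg d_i/(q-1)=\kappa\sum_{l=1}^iq^{n-1-l}$, and note that $(-1)^{k_i}=(-1)^i$ in $\F$. By Proposition \ref{product}, $\PP(u)=u\prod(1+t\ell_e^{q-1})$. By \eqref{chern} the coefficient of $t^{k_i}$ here is $(-1)^iud_i$.

Formula \eqref{steenrod} lifts $\PP$ to an algebra map $\widetilde\PP:\F[X_0,\dots,X_{n-2}]\to A[t]$, which sends $X_l$ to $X_l+t^{\kappa q^l}X_{l+1}$ plus terms of order at least two in the $X$'s. Let $\bM_i$ denote column $i$ of $\bM$. Apart from terms of order greater than $o$, the polynomial $\widetilde\PP(\varphi)$ is
$$\det\bigl(\bM_1+t^{\kappa q^{n-2}}\bM_0,\ \dots,\ \bM_m+t^{\kappa q^{n-1-m}}\bM_{m-1}\bigr)=\sum_{i=0}^m t^{k_i}\Delta_i .$$
Let $u_i$ be $(-1)^i$ times the coefficient of $t^{k_i}$ in $\widetilde\PP(\varphi)$. It lies in $I$ because $x$ divides $ud_i$.
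\end{proof}

\section{The invariants of $G$ in the non-defective case}\label{nondefective}

\begin{proposition}\label{lift}
For $0\le j\le m-1$ and $0\le i\le m$ there are homogeneous $a_{ji}\in A$ such that
$$\ini a_{ji}=X_{n-1-i-j}^{q^j}\qquad\text{and}\qquad\sum_{i=0}^m a_{ji}(\xi)\,d_i=0 .$$
Moreover $a_{0i}\in X_{n-1-i}+\F[X_0,\dots,X_{n-2-i}]$, and $X_{n-1}$ does not occur in $a_{ji}$ for $j\ge1$.
\end{proposition}

\begin{proof}
First, any non-zero homogeneous $f\in I$ can be written as $\sum g_iu_i$, where the $g_i$ are homogeneous and have no terms of order less than $\ord f-o$. Indeed, Proposition \ref{degenerate} gives $\ini f=\sum b_i\ini u_i$, and we may take the $b_i$ homogeneous both for degree and for order. Then $f-\sum b_iu_i$ is either zero or an element of $I$ of the same degree and larger order. Order is bounded in each degree, so this process stops.

Apply this to $f_j=\sum_i X_{n-1-i-j}^{q^j}u_i$. Its part of order $q^j+o$ is $\sum_i(-1)^iX_{n-1-i-j}^{q^j}\Delta_i$, which is the expansion of a determinant with a repeated row and so vanishes. Hence $f_j=\sum_i g_{ji}u_i$, where all terms of $g_{ji}$ have order greater than $q^j$. Put $a_{ji}=X_{n-1-i-j}^{q^j}-g_{ji}$. Then $\sum_i a_{ji}u_i=0$. Evaluate at $\xi$ and cancel $u$.

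The last two assertions depend only on degrees and initial forms. For $j=0$ we have $\deg a_{0i}=\deg X_{n-1-i}$. For $j\ge1$, a monomial of order at least $q^j$ which involves $X_{n-1}$ has degree at least $\kappa q^{n-1}+1+2(q^j-1)$. This exceeds $\deg a_{ji}=\kappa q^{n-1-i}+q^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $V$ is not defective]
We keep $\nu$ in the notation, since the argument will be used again. Define $r_1,\dots,r_{m-1}$ by \eqref{relations}, and put
$$T=\F[X_0,\dots,X_{n-2},D_1,\dots,D_m]/(r_1,\dots,r_{m-1}).$$
This ring maps to $R$, and we check the hypotheses of Proposition \ref{criterion}.

(1) We may assume $m\ge2$. Let $\alpha$ and $\beta$ be the minors of $(a_{ji})_{1\le j\le m-1}$ on columns $2,\dots,m$ and $1,\dots,m-1$ respectively. After inverting either one we can solve the relations for the corresponding $D_i$. So $T[\alpha^{-1}]$ and $T[\beta^{-1}]$ are localizations of polynomial rings.

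The entries in each row have the same order. So $\ini\alpha$ and $\ini\beta$ are the corresponding minors of $(X_{n-1-i-j}^{q^j/\nu})$, these minors being non-zero by $(*)$. Consider the $n-1$ elements
$$X_0,\dots,X_{n-m-3},\ \alpha,\ \beta,\ a_{m-1,0},\dots,a_{1,0}$$
of $\F[X_0,\dots,X_{n-2}]$. By $(*)$, the vanishing of their initial forms forces $X_0,X_1,\dots,X_{n-2}$ to vanish in turn. By Lemma \ref{initial} they form a regular sequence. Since $r_j\equiv a_{j0}$ modulo $D_1,\dots,D_m$, the elements $r_1,\dots,r_{m-1},\alpha,\beta$ are part of a homogeneous system of parameters, and so form a regular sequence.

(2) The relation with $j=0$ puts $\xi_{n-1}$ in the image of $T$. Now use Lemma \ref{restrict}.

(3) We have $\deg d_i=\kappa q^{n-1-i}(q^i-1)/\nu$ and $\deg r_j=(q^j/\nu)\deg\xi_{n-1-j}$. So the ratio of the products of degrees is
$$\frac1\nu\,\kappa^mq^{\,m(n-1)-\binom{m+1}2-\binom m2}\prod_{i=1}^m(q^i-1)\prod_{i=0}^{n-m-1}(\kappa q^i+1),$$
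which is $|G|$ by \eqref{order}.
\end{proof}

\section{The invariants of $G$ in the defective case}

Let $V$ be defective, with $n=2m+1\ge3$. The proof just given will apply once we have relations of the form \eqref{relations} and know that
\begin{equation}\label{top}
\xi_{n-1}\in\F[\xi_0,\dots,\xi_{n-2},d_1^2,\dots,d_m^2].
\end{equation}

We use bars for objects attached to the symplectic space $\overline V$, for which the theorem is now proved. Thus $\bar\xi_i=\xi_{i+1}$ and $\deg\bar d_i=2\deg d_i$. The set $\{Q+\ell^2:\ell\in\cA\}$ of quadratic forms on $\overline V$ is stable under $\overline G$. Since $\ell^2=\xi_0+(Q+\ell^2)$, it follows that
$$d_i^2\in\overline R[\xi_0]=\F[\xi_0,\dots,\xi_{n-2},\bar d_1,\dots,\bar d_m].$$
As $\deg d_i^2<q^{2m}\le2\deg\bar d_1$, we can write $d_i^2=\sum_{l=0}^i g_{il}(\xi)\bar d_l$, with $g_{il}$ homogeneous, of positive degree for $l<i$. On a maximal totally singular subspace the $\xi$'s vanish, while $d_i^2$ and $\bar d_i$ both restrict to $c_i^{q^m}$. So $g_{ii}=1$.

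Invert this unitriangular system and substitute in Proposition \ref{lift} for $\overline V$. The off-diagonal entries have no constant terms, so the initial forms are unchanged. We obtain homogeneous $b_{ji}\in\F[X_0,\dots,X_{n-1}]$ with
$$\ini b_{ji}=X_{n-1-i-j}^{q^j},\qquad\sum_{i=0}^mb_{ji}(\xi)\,d_i^2=0\qquad(0\le j\le m-1).$$
By the degree argument at the end of Proposition \ref{lift}, the case $j=0$ gives \eqref{top}, and $X_{n-1}$ does not occur when $j\ge1$.

For $j\ge1$ write $b_{ji}=\sum_\gamma b_{ji\gamma}^2X^\gamma$, where $X^\gamma$ runs over the square-free monomials in $X_0,\dots,X_{n-2}$. Then
$$\sum_\gamma\Bigl(\sum_i b_{ji\gamma}(\xi)d_i\Bigr)^2\xi^\gamma=0 .$$
The differentials of $\xi_0,\dots,\xi_{n-2}$ are independent by Lemma \ref{basic}(2), so the $\xi^\gamma$ are linearly independent over the field $K^2$ of squares \cite[Theorem 26.5]{Matsumura}. Hence each inner sum vanishes. Take $a_{ji}=b_{ji0}$. Its square is the sum of the square terms of $b_{ji}$, so $\ini a_{ji}=X_{n-1-i-j}^{q^j/2}$. These are the required relations, and the proof of Theorem \ref{main} is complete.\qed

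\section{The invariants of Sylow and Borel subgroups}\label{hook}

Let $m\ge1$, with $V$ defective or not, and write $V=\langle\tilde e,e\rangle\perp V'$ as before. Let $E$ be the group of isometries which fix $e$ and act trivially on $e^\perp/\langle e\rangle$. It has order $\kappa q^{n-2}$. The stabilizer of $e$ is $E\rtimes G'$, and that of $\langle e\rangle$ is $E\rtimes(G'\times\F^\times)$. Here $\F^\times$ acts trivially on $V'$ and rescales $e$ and $\tilde e$, acting on $x$ by a faithful character.

Put $\pi=-x^{q-1}$, and let $\psi$ be the algebra endomorphism of $S$ with $\psi(\ell)=\ell^q+\pi\ell$ for $\ell\in V^*$. Thus $\psi(x)=0$, and $\psi(f)\equiv f^q$ modulo $x$ for all $f$. An element of $E$ changes each linear form in $S'$ by a multiple of $x$. So $\psi$ restricts to a $G'$-equivariant embedding $S'\to S^E$, whose image is fixed by $\F^\times$. Formulae \eqref{split} and \eqref{steenrod} give
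\begin{equation}\label{psi}
\psi(\xi_i')=\psi(\xi_i)=\xi_i^q+\pi\xi_{i+1}+\pi^{\kappa q^i}\theta_i(\xi)+\pi^{\kappa q^i+1}\xi_i .
\end{equation}

Call a monomial $X^\gamma$ in $X_0,\dots,X_{n-3}$ \emph{reduced} if all its exponents are less than $q$ and that of $X_{n-3}$ is less than $q/\nu$. If $n=2$ the only such monomial is $1$.

\begin{lemma}\label{key}
\begin{enumerate}
\item If $V$ is not defective, there is a homogeneous expression
$$\xi'_{n-2}=\Phi\bigl(\xi_0',\dots,\xi'_{n-3};\,(d_1')^q,\dots,(d_{m-1}')^q\bigr)$$
with $\Phi$ a polynomial over $\F$.
\item If $V$ is defective, there is a homogeneous expression $\xi'_{n-3}=\sum_\gamma g_\gamma^2(\xi')^\gamma$, where $g_\gamma\in R'$ and $X^\gamma$ runs over the square-free monomials in $X_0,\dots,X_{n-4}$.
\item The reduced monomials in the $\xi_i'$ are linearly independent over the field $(K')^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
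(1) Reduce \eqref{chern} modulo $x$. The point $\langle e\rangle$ contributes $1$. The other singular points of $e^\perp$ contribute $(C')^q$, since $q$ of them lie over each singular point of $V'$. The $\kappa q^{n-2}$ singular points outside $e^\perp$ contribute a polynomial in $y$ with leading term $-y^{\deg d_1}$. For $i\ge1$ we have $\deg d_i=\deg d_1+q\deg d'_{i-1}$. So the coefficient of $y^{\deg d_1}$ in $d_i$ modulo $x$ is $-(d'_{i-1})^q$. Taking this coefficient in the relation $j=0$ of Proposition \ref{lift} gives
$$\sum_{i=1}^m a_{0i}(\xi')(d'_{i-1})^q=0,$$
which has the required form.

(2) This follows from \eqref{top} for $V'$ if $n\ge5$. If $n=3$ then $\xi_0'$ is the square of an invariant linear form.

(3) If $V$ is not defective then $K'=(K')^q(\xi_0',\dots,\xi'_{n-3})$ by Lemma \ref{basic}(2). The $q^{n-2}$ reduced monomials span this extension of $(K')^q$, which has degree $q^{n-2}$.

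If $V$ is defective, let $K_1$ be the function field of the symplectic quotient of $V'$. Then $K'=K_1(x_0)$ for a linear form $x_0$ with $\xi_0'\in x_0^2+K_1$. By Lemma \ref{basic}(2), $K_1=K_1^q(\xi_1',\dots,\xi'_{n-3})$. Hence $(K')^q(\xi_0',\dots,\xi'_{n-3})=K_1(x_0^2)$, which has degree $q^{n-2}/2$ over $(K')^q$. Raising (2) to the power $q/2$ shows that the $q^{n-2}/2$ reduced monomials span this field.
\end{proof}

We can now define an invariant $\eta$ of $EG'$, of degree $\kappa q^{n-2}/\nu$, by
\begin{align}
x\eta&=\xi_{n-2}-\Phi\bigl(\xi_0,\dots,\xi_{n-3};\psi(d_1'),\dots,\psi(d'_{m-1})\bigr)&&(V\text{ not defective}),\label{eta1}\\
x^{q/2}\eta&=\xi_{n-3}^{q/2}+\sum_\gamma\psi(g_\gamma)\,\xi^{q\gamma/2}&&(V\text{ defective}).\label{eta2}
\end{align}
The right side of \eqref{eta1} is divisible by $x$, by Lemma \ref{key}(1). By \eqref{psi} and Lemma \ref{key}(2), the square of the right side of \eqref{eta2} is divisible by $x^{q-1}$. Since $q-1$ is odd, that side is divisible by $x^{q/2}$.

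We also have $\eta(e)=1$. To see this, restrict to $\langle\tilde e,e\rangle$, where $\psi$ of any element of positive degree in $S'$ vanishes and $\xi_i\equiv xy^{\kappa q^i}$ modulo $x^2$. By degree, each surviving term after the first involves a product of at least two $\xi$'s. It is therefore divisible by $x^2$ in \eqref{eta1} and by $x^q$ in \eqref{eta2}.

Put $\Lambda=\psi(S')[x,\eta]$. The right sides of \eqref{eta1} and \eqref{eta2} are fixed by $G'\times\F^\times$, so this group acts on $\Lambda$.

\begin{theorem}\label{hookthm}
The elements $x$ and $\eta$ are algebraically independent over $\psi(S')$. For every subgroup $H\le G'\times\F^\times$, the ring $S^{EH}$ is free over $\Lambda^H$ on the reduced monomials in $\xi_0,\dots,\xi_{n-3}$, and there is a homogeneous presentation
$$S^{EH}\cong\Lambda^H[X_0,\dots,X_{n-3}]/(\rho_0,\dots,\rho_{n-3}).$$
In particular, if $\Lambda^H$ is a complete intersection then so is $S^{EH}$.
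\end{theorem}

\begin{proof}
For $i\le n-4$ let $\rho_i$ be the relation \eqref{psi}. If $V$ is not defective and $n\ge3$, let $\rho_{n-3}$ be \eqref{psi} for $i=n-3$, with $\xi_{n-2}$ eliminated by \eqref{eta1}. If $V$ is defective let $\rho_{n-3}$ be \eqref{eta2}. All coefficients of these relations lie in $\Lambda^{G'\times\F^\times}$. Modulo coefficients of positive degree, $\rho_i$ becomes $X_i^q$, except that \eqref{eta2} becomes $X_{n-3}^{q/2}$ plus a polynomial in the earlier variables. By the graded Nakayama lemma, $\Lambda^H[X_0,\dots,X_{n-3}]/(\rho_0,\dots,\rho_{n-3})$ is spanned over $\Lambda^H$ by the reduced monomials, for every $H$.

Let $T=\Lambda[\xi_0,\dots,\xi_{n-3}]\subseteq S^E$. Any $f\in T$ can thus be written as
$$f=\sum\psi(f_{ij\gamma})\,x^i\eta^j\xi^\gamma,\qquad f_{ij\gamma}\in S',\quad X^\gamma\text{ reduced}.$$
Suppose that $x$ divides $f$ in $S$. Then $\sum f_{0j\gamma}^q\,\eta^j(\xi')^\gamma=0$ in $S/xS=S'[y]$. The image of $\eta$ involves $y$, since $\eta(e)=1$, and so is transcendental over $K'$. By Lemma \ref{key}(3), every $f_{0j\gamma}$ is zero. This proves that $xS\cap T=xT$. Taking $f=0$ and dividing repeatedly by $x$, it also proves that the elements $x^i\eta^j\xi^\gamma$ are linearly independent over $\psi(S')$.

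Next consider $T_0=\psi(S')[x,x^{-1},\xi_0]$. This is contained in $T[x^{-1}]$; when $n=2$ we use $\xi_0=x\eta$. The ring $S'[x]$ is generated by $q^{n-2}$ elements as a module over $\psi(S')[x]$, and $\xi_0/x$ is monic of degree $\kappa$ in $y$. So $S[x^{-1}]$ is generated by $\kappa q^{n-2}=|E|$ elements as a $T_0$-module. It follows that $T_0$ has dimension $n$, so that it is a localized polynomial ring, and that its field of fractions is $K^E$. By normality $T_0=S^E[x^{-1}]$. Hence $T[x^{-1}]=S^E[x^{-1}]$, and since $xS\cap T=xT$ we get $T=S^E$.

Thus $S^E=\bigoplus\Lambda\xi^\gamma$. The $\xi^\gamma$ are invariant, so $S^{EH}=\bigoplus\Lambda^H\xi^\gamma$. The presentation now follows from the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
(1) We first treat $G$, by induction on $n$, allowing also $n<2$. The induction starts in one of two ways.
\begin{itemize}
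\item In case (O) with $q$ even and $n=2$, we have $|G|=2(q\pm1)$, and $P$ is generated by the reflection $\sigma_a$ in a vector with $Q(a)=1$. If $B(a,b)=1$ then $S^P=\F[\ell_a,\ell_b\ell_{a+b}]$.
\item In all other cases with $m=0$, the group $P$ is trivial.
\end{itemize}
In the remaining cases the number $(q-1)N(V)$ of singular vectors is prime to $p$, so we may take $P=EP'$. Then $\Lambda^{P'}=\psi((S')^{P'})[x,\eta]$ is a complete intersection by induction, and hence so is $S^P$.

The map $\psi$ takes products of linear forms to products of linear forms. By \eqref{psi} it takes $\xi'_0,\dots,\xi'_{n-5}$ into $\F[x,\xi_0,\dots,\xi_{n-4}]$. So $S^P$ is generated by $\xi_0,\dots,\xi_{n-3}$, $x$, $\eta$ and $n-2$ products of linear forms lying in $\psi(S')$. All these except $\eta$ vanish at $e$. By Lemma \ref{restrict}, the product of the $\ell\in\cA$ with $\ell(e)=1$ is a $P$-invariant of degree $hq^{m-1}=\deg\eta$. It does not vanish at $e$, so it can replace $\eta$ as a generator.

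The index $[G:\Omega]$ is prime to $p$ except in case (O) with $q$ and $n$ even. In that case start the same induction at $n=2$ with the trivial group in place of $\langle\sigma_a\rangle$. This gives the same conclusions for a subgroup $P_0$ of index two in $P$, and it remains to see that $P_0\le\Omega$. It suffices to show that $E\le\Omega$. If $g\in E$ then $g-1$ maps $e^\perp$ into $\langle e\rangle$, and so has rank at most two. If the rank were one, $g$ would be the reflection in a non-singular vector $v$. It would then fix $e^\perp$ pointwise, giving $v^\perp=e^\perp$, which is impossible.

(2) If $m=0$ then $\cB=G$ has polynomial invariants. Otherwise $\cB=EH$ with $H=\cB'\times\F^\times$, and
$$\Lambda^H=\psi\bigl((S')^{\cB'}\bigr)\otimes\F[x,\eta]^{\F^\times}.$$
If $V$ is not defective, or if $q=2$, the second factor is $\F[x^{q-1},x\eta,\eta^{q-1}]$. This is a complete intersection, and induction applies.

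If $V$ is defective and $q\ge4$ then $\F^\times$ acts on $x,\eta$ through the matrices $\operatorname{diag}(\tau,\tau^{-q/2})$, $\tau\in\F^\times$. This group has order prime to $p$, contains no pseudo-reflections, and is not contained in $SL_2$. By Watanabe's theorem \cite{Watanabe} its ring of invariants is not Gorenstein. Since $S^{\cB}$ is free over that ring, it is not Gorenstein either \cite[Theorem 23.4]{Matsumura}.
\end{proof}

\section{The invariants for $\Omega$}

We prove Theorem \ref{omega}. In each case we shall see that $S^H$ is obtained from $R$ by adjoining at most two elements, each subject to one monic equation. It is then a complete intersection because $R$ is.

In cases (1) and (2), $G/\Omega$ is abelian of exponent dividing $q-1$. So $S^\Omega$ is the direct sum of the spaces of relative invariants for the characters of $G/\Omega$. For a non-singular vector $a$, let $\sigma_a$ generate the pointwise stabilizer of $a^\perp$. It multiplies $\ell_a$ by a root of unity $\omega$ of order $\kappa+1$, and acts trivially on $S/\ell_aS$. Hence:
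\begin{itemize}
\item[$(**)$] If $\ell_a$ divides a relative invariant $f$ exactly $j$ times, then $\sigma_af=\omega^jf$.
\end{itemize}

(1) By Proposition \ref{product}, $w$ is a scalar multiple of $L/u$. So it is a relative invariant whose character $\chi=\det^{-1}$ generates the character group of $G/\Omega$, which has order $\kappa+1$. By $(**)$, a relative invariant with character $\chi^j$, where $0\le j\le\kappa$, is divisible by each $\ell_a^j$, and so lies in $Rw^j$. Thus $S^\Omega=\bigoplus_{j=0}^\kappa Rw^j$, and $S^H=R[w^{[H:\Omega]}]$.

(2) The group $G$ permutes the factors of $w_i$ up to scalars, so $w_i$ is a relative invariant, with character $\chi_i$ say. Since $G$ is generated by reflections, $(**)$ shows that $\chi_1\chi_2$ is the determinant and that $\chi_2$ is the spinor norm, viewed as a sign. So the characters of $G/\Omega$ are the four characters $\chi_1^i\chi_2^j$ with $i,j\in\{0,1\}$. By $(**)$ the corresponding relative invariants form $Rw_1^iw_2^j$. This describes $S^\Omega$, and the three subgroups of index two containing $\Omega$ have invariants $R[w_1]$, $R[w_2]$ and $R[w_1w_2]$.

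(3) Each non-singular point contains exactly one vector with $Q=1$, so the factors of $w$ are pairwise non-proportional. We use the groups $P_0<P=P_0\langle\sigma_a\rangle$ constructed in \S\ref{hook}. That construction splits off $n/2-1$ hyperbolic planes, whose chosen singular vectors span a totally singular subspace $W_0$. There remains a plane containing $a$ and a vector $b$, with $Q(a)=B(a,b)=1$. The group $P_0$ preserves $W_0$ and acts trivially on $W_0^\perp/W_0$. The reflection $\sigma=\sigma_a$ fixes $W_0$ and $a$, and sends $b$ to $a+b$. Put
$$z_0=\prod_{v\in W_0}(\ell_b+\ell_v),\qquad w_0=\prod_{v\in W_0}(\ell_a+\ell_v).$$
Then $z_0\in S^{P_0}$ and $w_0\in S^P$. The polynomial $\prod_{v\in W_0}(Y+\ell_v)$ is additive in $Y$, so $z_0+\sigma z_0=w_0$. Also $Q(a+v)=1$ for $v\in W_0$, so $w_0$ divides $w$. Using the relative transfer, define
\begin{equation}\label{zdef}
z=\Tr_{P_0}^{\Omega}\bigl(z_0\,w/w_0\bigr)\in S^\Omega .
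\end{equation}
Since $[G:P]$ is odd,
$$z+\sigma z=\Tr_{P_0}^G(z_0w/w_0)=\Tr_P^G(w)=w .$$

Now let $f\in S^\Omega$. Every reflection $\sigma_v$ lies in the coset $\sigma\Omega$, so $f+\sigma f=f+\sigma_vf$ is divisible by $\ell_v$. Hence $f+\sigma f=f_1w$ with $f_1\in R$. Then $f+f_1z$ is fixed by $\sigma$, and lies in $R$. So $S^\Omega=R\oplus Rz$, and $z^2+wz=z\cdot\sigma z\in R$.\qed

\section{Generators over the Steenrod algebra}

We prove Theorem \ref{two}. By \eqref{steenrod}, $\PP^{\kappa q^i}\xi_i=\xi_{i+1}$. This settles the case $m=0$, apart from the defective line, where $R=S$ has one generator.

Let $m\ge1$, and let $W$ be a maximal totally singular subspace, with Moore determinant $L_W$. Then $\PP(L_W)=L_W\sum_i\pm c_it^{(q^m-q^{m-i})/(q-1)}$, where $c_0=1$, so $\PP(L_W)\equiv L_W$ modulo $t^{q^{m-1}}$. Up to sign, $L_Wc_i$ is the Moore minor with exponents $q^j$, $0\le j\le m$, $j\ne m-i$. Applying $\PP$ to this minor gives the familiar formula
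$$\PP^{q^{m-i-1}}c_i=\pm c_{i+1}\qquad(1\le i<m).$$
By Lemma \ref{restrict}, the invariant $\PP^{hq^{m-i-1}}d_i\mp d_{i+1}$ therefore vanishes on $W$.

The $c_i^h$ are algebraically independent. So by Theorem \ref{main}, the kernel of the restriction $R\to S(W^*)$ is generated by $\xi_0,\dots,\xi_{n-2}$. By degree, $\PP^{hq^{m-i-1}}d_i\mp d_{i+1}$ is then a polynomial in the $\xi$'s and $d_1,\dots,d_i$. By induction on $i$, the elements $\xi_0$ and $d_1$ generate $R$ over the Steenrod algebra.

Finally take case (O) with $q$ odd and $n\ge3$, so that $m\ge1$. Then $S^{SO(V)}=R\oplus Rw$ with $w=w_1w_2$, and three generators suffice. By \eqref{points},
$$\deg w\ge q^{n-1}-q^{n/2-1}>\deg d_1>2 .$$
Form the quotient of the augmentation ideal of $S^{SO(V)}$ by its square and by the images of all $\PP^j$ with $j>0$. Any generating set over the Steenrod algebra, with constant terms removed, spans this graded vector space. The class of $\xi_0$ is non-zero, since there are no invariants of degree one. The class of $d_1$ is non-zero, since all invariants of smaller positive degree vanish on $W$ and $d_1$ does not. The class of $w$ is non-zero, since all invariants of smaller degree lie in $R$ and $w$ does not. These three classes have different degrees, so three generators are necessary.\qed

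\end{document}
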